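\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\XP}{\mathrm{XPath}}
\newcommand{\RXP}{\mathrm{regXPath}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rt}{{\rightarrow}}
\newcommand{\lf}{{\leftarrow}}
\newcommand{\Rt}{{\Rightarrow}}
\newcommand{\Lf}{{\Leftarrow}}
\newcommand{\tst}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\inc}{\mathtt{inc}}
\newcommand{\dec}{\mathtt{dec}}
\newcommand{\zero}{\mathtt{ifz}}

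\begin{document}

\title{On the Axes of XPath with Data Tests\\ for Which Satisfiability Is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every set of vertical and sibling axes, whether XPath with data comparisons has a decidable satisfiability problem on finite data trees.

The main result is that the problem is decidable when all upward and downward axes are combined with both reflexive-transitive sibling axes, even with Kleene star. Without the upward axes it is \textsc{ExpSpace}-complete. The best earlier result for these sibling axes on trees was a \textsc{3ExpSpace} bound, with descendant-or-self as the only vertical axis. One step of the proof resembles the Guess--Split--Verify simulation of pebble automata, with guesses that are unbounded sets of data values.
\end{abstract}

\section{Introduction}
\label{s: intro}

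XPath is the standard language for selecting nodes in XML documents. Its core combines three features.
\begin{enumerate}
\item
Navigation: A path moves through the document along {\em axes}, such as child, ancestor or next sibling.
\item
Tests: A path can be filtered by boolean combinations of conditions, which may contain further paths.
\item
Data comparisons: A condition can ask whether two paths lead to equal, or to different, data values.
\end{enumerate}
The basic problem of static analysis is satisfiability, to which containment and equivalence of conditions reduce. For the whole language it is undecidable~\cite{GF05}. A line of work starting with~\cite{BFG08,GF05} therefore asks which axes can be allowed together; see~\cite{Fig18} for a survey. Three incomparable decidable fragments have come out of it.
\begin{itemize}
\item
{\em Forward} XPath moves down and to the right. Figueira~\cite{Fig12a} proved it decidable by extending the alternating one-register automata of~\cite{DL09,JL11}. Its downward part is \textsc{ExpTime}-complete~\cite{Fig12b}.
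\item
{\em Vertical} XPath moves up and down, and has no sibling axis. Figueira and Segoufin proved it decidable~\cite{FS17}, though not primitive recursive~\cite{FS09}.
\item
The third fragment moves among siblings in both directions, but only by the {\em reflexive}-transitive axes $\lf^*$ and $\rt^*$. Figueira proved it decidable on data words~\cite{Fig11}. He later added the descendant-or-self axis and obtained a \textsc{3ExpSpace} bound~\cite{Fig13}.
\end{itemize}
Figueira's work~\cite{Fig11,Fig13} left open how far the third fragment extends. Can the child axis be added at elementary cost? Does decidability survive the addition of upward axes? To our knowledge neither extension has been shown decidable since.

We answer both questions positively. Satisfiability is decidable for the logic with all vertical axes, both $\lf^*$ and $\rt^*$, and Kleene star on arbitrary paths. This logic contains the second and the third fragment, and its paths can move unboundedly in all four directions. Without upward axes the problem is \textsc{ExpSpace}-complete, which also lowers the bound of~\cite{Fig13} by two exponentials. We then settle all remaining combinations of vertical and sibling axes. Satisfiability is undecidable exactly when a non-reflexive sibling axis is combined either with both vertical directions, or with transitive sibling axes in both directions.

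One step of our proof resembles Tan's simulation of top view weak pebble automata by alternating one-register automata~\cite{Tan09}. There the simulating automaton guesses the result of a subcomputation, proceeds as if the guess were right, and leaves the verification to a separate branch. One register suffices because a subcomputation depends on only one stored value. We cut a tree into forests and guess, for each forest, the results of the walks that leave it. Such a guess is an unbounded set of values. It can still be verified one value at a time, so only the number of values of each kind matters.

The difficulty is that the guess must be exact, since a comparison may be required to fail as well as to hold. Neither adding nor removing a value is harmless in general. We show that a sequence of sibling trees, however long, has only boundedly many values that cannot be duplicated, whatever the surrounding tree is. Duplicating subtrees with fresh values is an idea from~\cite{Fig12b,FS17}, and singling out a few rigid values along a sequence of siblings comes from~\cite{Fig11,Fig13}. What we add is one form of this argument for forests that walks may leave and re-enter on three sides. Summaries of two-way walks go back to Shepherdson~\cite{She59}.

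Section~\ref{s: model} contains the definitions and the results that we quote. Section~\ref{s: decidability} proves the undecidability and the main decidability result, and Section~\ref{s: complexity} deals with complexity. The classification is completed in Section~\ref{s: classification}, and Section~\ref{s: conclusion} concludes. Two auxiliary constructions are given in the appendices.

\section{Data trees and XPath}
\label{s: model}

Throughout, $\Sigma$ is a finite alphabet of labels and $\fD$ is an infinite set of data values. A {\em data tree} is a finite, ordered, unranked tree in which every node carries a label and a data value.

\subsection{Syntax and semantics}

We write $\dn$, $\up$, $\rt$ and $\lf$ for the child, parent, next sibling and previous sibling relations. The twelve {\em axes} are these four relations $a$, their transitive closures $a^+$, and their reflexive-transitive closures $a^*$. The axes $\up,\up^+,\up^*$ are {\em upward}, and $\dn,\dn^+,\dn^*$ are {\em downward}. The axes $\rt,\rt^+,\lf,\lf^+$ are the {\em strict sibling axes}.

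\begin{definition}
For a set $A$ of axes, the {\em paths} and {\em formulas} of $\XP(A)$ are
\begin{align*}
\alpha,\beta &::= \eps \mid a \mid [\varphi] \mid \alpha\beta \mid \alpha\cup\beta && (a\in A),\\
\varphi,\psi &::= \sigma \mid \neg\varphi \mid \varphi\wedge\psi \mid \tst{\alpha=\beta} \mid \tst{\alpha\neq\beta} && (\sigma\in\Sigma).
\end{align*}
The logic $\RXP(A)$ also has the paths $(\alpha)^*$.
\end{definition}

A path denotes a binary relation on nodes. The path $\eps$ is the identity, and the {\em test} $[\varphi]$ is the identity restricted to the nodes satisfying $\varphi$. The other operations are composition, union and reflexive-transitive closure. The {\em comparison} $\tst{\alpha=\beta}$ holds at $v$ if some node reached from $v$ by $\alpha$ and some node reached from $v$ by $\beta$ have equal values. Likewise, $\tst{\alpha\neq\beta}$ holds if two such nodes have different values. We abbreviate $\tst{\alpha=\alpha}$ to $\tst{\alpha}$.

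The {\em satisfiability problem} asks, given $\Sigma$ and $\varphi$, whether $\varphi$ holds at some node of some data tree. Since $a^*=\eps\cup a^+$ and $a^+=aa^*$, we may use $a^*$ when $a^+$ is available, and $a^+$ when both $a$ and $a^*$ are.

\subsection{Known results}

\begin{theorem}
\label{t: known}
\leavevmode
\begin{enumerate}
\item {\em (See~\cite{Fig12a}.)} Satisfiability of $\RXP(\dn,\rt)$ is decidable.
\item {\em (See~\cite{FS09,FS17}.)} Satisfiability of $\XP(\dn,\dn^*,\up,\up^*)$ is not primitive recursive.
\item {\em (See~\cite{Fig11}.)} Satisfiability of $\XP(\lf^*,\rt^*)$ is \textup{\textsc{ExpSpace}}-hard.
\end{enumerate}
\end{theorem}
The third item is stated in~\cite{Fig11} for data words. This makes no difference, as such a formula sees only one sequence of siblings.

A sequence $x_0,x_1,\ldots$ in $\mathbb{N}^k$ is {\em bad} if there are no $i<j$ with $x_i\leq x_j$ coordinatewise. By Dickson's lemma every bad sequence is finite.

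\begin{theorem}
\label{t: length}
{\em (See~\cite{FFSS11,Sch16}.)}
If all coordinates of the $j$-th vector of a bad sequence in $\mathbb{N}^k$ are at most $3^jN$, then the length of the sequence is bounded by an Ackermannian function of $k+N$.
\end{theorem}

\section{Decidability and undecidability of XPath}
\label{s: decidability}

We first show what goes wrong with strict sibling axes. Several cases of the next theorem that involve transitive axes are known~\cite{GF05,FS09,Fig11}. We give one proof for all cases, including $\XP(\dn,\up,\rt)$, which has no transitive axis. (The decidable fragment with one-step axes in~\cite{BMSS09} restricts the comparisons.) The encoding of counters is standard, see~\cite{DL09}, and the use of data values to recover adjacency from $\rt^+$ follows an idea of~\cite{FS09}.

\begin{theorem}
\label{t: undecidable}
Let $A$ contain a strict sibling axis. Satisfiability of $\XP(A)$ is undecidable if
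\begin{enumerate}
\item[(a)] $A$ contains an upward and a downward axis, or
\item[(b)] $A$ contains one of $\rt^+,\rt^*$ and one of $\lf^+,\lf^*$.
\end{enumerate}
\end{theorem}

The reduction uses three disjoint sets of labels $\Sigma_0,\Sigma_1,\Sigma_2$, where $\Sigma_0$ is a singleton, and two further labels $\$_1,\$_2$, called {\em markers}. Let $L_i$ be the disjunction of the labels in $\Sigma_i$. A tree is {\em standard} if its root satisfies $L_0$, the children of the root are one or more $L_1$-nodes followed by a leaf $\$_1$, and the children of each $L_1$-node are zero or more $L_2$-leaves followed by a leaf $\$_2$. The next lemma is proved in Appendix~\ref{app: frame}.

\begin{lemma}
\label{l: frame}
Let $\sU\in\{\up,\up^*\}$, $\sD\in\{\dn,\dn^*\}$ and $\sS\in\{\rt,\rt^+\}$. There is a formula $\chi$ of $\XP(\sU,\sD,\sS)$ that holds at the root of every standard tree, and such that whenever $\chi$ holds at a node $r$:
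\begin{itemize}
\item the nodes reached from $r$ by $\sD[L_1]$ are consecutive siblings $v_1,\ldots,v_m$, and no other sibling of them satisfies $L_1$;
\item $\sU[L_0]\sD[L_1]$ leads from each $v_j$ to exactly $v_1,\ldots,v_m$;
\item $\sD[L_2]$ leads from $v_j$ to exactly its $L_2$-children, and $\sU[L_1]$ leads from each of them to exactly $v_j$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t: undecidable}]
Take a two-counter machine with transition set $\Delta$, where each transition has an instruction $\inc_c$, $\dec_c$ or $\zero_c$, for $c\in\{1,2\}$. Let $\delta_s\neq\delta_f$ be transitions such that none can precede $\delta_s$ and none can follow $\delta_f$. It is undecidable whether there is a run from $\delta_s$ to $\delta_f$ that starts and ends with both counters zero~\cite{Min67}.

An {\em encoding} is a data word $\binom{\delta_1}{d_1}\cdots\binom{\delta_l}{d_l}$ whose labels form a path from $\delta_s$ to $\delta_f$ in the machine, such that for $c=1,2$:
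\begin{enumerate}
\item[(1)] the $\inc_c$-positions and the $\dec_c$-positions carry the same set of values;
\item[(2)] there are no $i<j$ with $d_i=d_j$ whose pair of instructions is $(\inc_c,\inc_c)$, $(\dec_c,\dec_c)$ or $(\dec_c,\inc_c)$, or is $(\inc_c,\dec_c)$ with a $\zero_c$-position in between.
\end{enumerate}
These conditions say that equality of values matches the increments bijectively with later decrements, and that no matched pair encloses a zero test. So an encoding exists if and only if the required run exists.

By left-right symmetry we may assume that the strict axis $\sS$ is $\rt$ or $\rt^+$. In case~(a) we assert $\chi$, call $v_1,\ldots,v_m$ the {\em positions}, and put $\sJ=\sU[L_0]\sD[L_1]$. In case~(b) the axes $\rt^+$ and $\lf^*$ are definable. There we take $\sS=\rt^+$ and $\sJ=\lf^*\rt^*$, call the nodes reached by $\sJ$ the positions, and assert that they all satisfy $L_1$. In both cases we can quantify over the positions, and $\sJ$ leads from each position to all of them. Condition~(1) is then expressed by requiring $\tst{\eps=\sJ[\dec_c]}$ at the $\inc_c$-positions, and conversely. To say that the first position has label $\sigma$, we say that some position has label $\sigma$ and none satisfies $\tst{\sS[\sigma]}$.

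{\em The case $\sS=\rt^+$.}
Let $\Sigma_1=\Delta\cup\{a_\delta:\delta\in\Delta\}\cup\{b\}$. We write the $j$-th letter of an encoding as the block $\binom{a_{\delta_j}}{e_j}\binom{b}{e_{j-1}}\binom{\delta_j}{d_j}$, where the values $e_j$ are distinct and used nowhere else. The first position must have label $a_{\delta_s}$. Each position with label $a_\delta$, $\delta\neq\delta_f$, must satisfy
$$
\tst{\eps=\sS[b]\,\sS[\delta]\,\sS[\textstyle\bigvee_{\delta'}a_{\delta'}]\,\sS[b]}\ \wedge\ \neg\tst{\eps=\sS^5},
$$
where $\delta'$ ranges over the transitions that can follow $\delta$. The second conjunct forces the four steps in the first to have length one. Each position with label $a_{\delta_f}$ must satisfy $\tst{\sS[b]\sS[\delta_f]}\wedge\neg\tst{\sS^3[L_1]}$. Hence the positions form blocks that spell a path from $\delta_s$ to $\delta_f$. Condition~(2) is expressed directly. For instance, its last part is $\neg\tst{\eps=\sS[\zero_c]\sS[\dec_c]}$ at all $\inc_c$-positions.

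{\em The case $\sS=\rt$.}
This arises only in case~(a). Let $\Sigma_1=\Delta$. The first position must have label $\delta_s$. Each position with label $\delta\neq\delta_f$ must satisfy $\tst{\rt[\bigvee_{\delta'}\delta']}$, with $\delta'$ as above, and each position with label $\delta_f$ must satisfy $\neg\tst{\rt[L_1]}$.

Condition~(2) says that whenever $d_i=d_j$, the factor $\delta_i\cdots\delta_j$ is rejected by a certain complete deterministic finite automaton. Let $\Sigma_2$ be its set of states, $p_0$ its initial state, and $p\cdot\delta$ its transition function. We require the following, for all $p$ and $\delta$.
\begin{itemize}
\item Each position with label $\delta$ satisfies $\tst{\eps=\sD[p_0\cdot\delta]}$.
\item If a node reached from a position by $\sD[p]$ satisfies $\tst{\sU[L_1]\rt[\delta]}$, then it satisfies $\tst{\eps=\sU[L_1]\rt\sD[p\cdot\delta]}$.
\item If $p$ is accepting, then no position satisfies $\tst{\eps=\sD[p]}$.
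\end{itemize}
By the first two items, for all $i\leq j$ the node $v_j$ has a child with value $d_i$ and label $p_0\cdot\delta_i\cdots\delta_j$. So the third item implies~(2). Conversely, from an encoding we obtain a standard model by giving $v_j$ exactly these $L_2$-children.
\end{proof}

Our main theorem is that without strict sibling axes everything else may be combined.

\begin{theorem}
\label{t: decidable}
Satisfiability of $\RXP(\dn,\up,\lf^*,\rt^*)$ is decidable.
\end{theorem}

The closures of $\dn$ and $\up$ are definable with the star, so we obtain the following.

\begin{corollary}
\label{c: decidable}
If $A$ contains no strict sibling axis, then satisfiability of $\XP(A)$ is decidable.
\end{corollary}

The remainder of the section proves Theorem~\ref{t: decidable}. We write $\Lf$ and $\Rt$ for $\lf^*$ and $\rt^*$, to stress that they are single letters of a path.

\subsection{Guesses and interfaces}
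\label{ss: interfaces}

Fix a formula $\varphi$. After replacing it by $\tst{(\dn)^*[\varphi]}$, we may look for a tree whose root satisfies $\varphi$. Let $\Phi$ consist of the labels and the subformulas of $\varphi$. A {\em type} is a subset of $\Phi$ that contains exactly one label and respects $\neg$ and $\wedge$.

Each side $\alpha$ of a comparison in $\Phi$ is a regular expression whose letters are axes and tests. Take a nondeterministic automaton for it, without $\eps$-transitions and with linearly many states, and call its initial state $q_\alpha$. Let $Q$ be the disjoint union of the state sets. An {\em exit} is a pair $(a,p)$ such that $a\in\{\up,\Lf,\Rt\}$ and there is a transition $q\xrightarrow{a}p$. Let $X$ be the set of exits, and let $n=|Q|+|X|$. This number is linear in the size of $\varphi$.

A {\em forest} is a sequence $F=t_1\cdots t_m$, $m\geq0$, of trees in which every node carries a type and a data value. Its roots $r_1,\ldots,r_m$ are regarded as siblings without a parent. A {\em walk} in $F$ is a sequence of pairs (node, state) that follows the transitions. A transition that reads an axis moves along this axis inside $F$. A transition that reads $[\psi]$ stays at the current node, whose type must contain $\psi$. The set $W_F(v,q)\subseteq\fD\cup X$ of {\em outcomes} contains
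\begin{itemize}
\item the value of $w$, if a walk leads from $(v,q)$ to $(w,p)$ and $p$ is final;
\item the exit $(a,p')$, if a walk leads from $(v,q)$ to some $(r_j,p)$ and $p\xrightarrow{a}p'$.
\end{itemize}

A {\em guess} is a map $g$ from $X$ to finite subsets of $\fD$. The intended meaning of $g(x)$ is the set of values that a walk can eventually reach after leaving $F$ through $x$. We write $\emptyset$ for the guess that is empty everywhere. For $Y\subseteq\fD\cup X$ put
$$
g[Y]=(Y\cap\fD)\cup\bigcup_{x\in Y\cap X}g(x),
\qquad\text{and let}\qquad
V(v,q)=g[W_F(v,q)].
$$

A {\em view} is a map $u$ from $Q$ to finite subsets of $\fD$. It satisfies $\tst{\alpha=\beta}$ if $u(q_\alpha)\cap u(q_\beta)\neq\emptyset$, and it satisfies $\tst{\alpha\neq\beta}$ if $d\neq d'$ for some $d\in u(q_\alpha)$ and $d'\in u(q_\beta)$. A type {\em agrees} with $u$ if it contains exactly those comparisons of $\Phi$ that $u$ satisfies.

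\begin{definition}
The pair $(F,g)$ is {\em consistent} if the type of every node $v$ agrees with the view $V(v,\cdot)$. The {\em summary} of $F$ is the map $s(q)=\bigcup_jW_F(r_j,q)$. An {\em interface} is a pair of a guess and a map from $Q$ to finite subsets of $\fD\cup X$. The interface of $(F,g)$ is $(g,s)$. An interface is {\em realizable} if it is the interface of a consistent pair.
\end{definition}

For a single tree $t$, induction on subformulas shows that $(t,\emptyset)$ is consistent if and only if the type of each node is the set of formulas of $\Phi$ that are true there. So we look for a consistent pair $(t,\emptyset)$ with $\varphi$ in the type of the root.

\subsection{Guess--Split--Verify}

We split a forest into parts, and verify the guess for each part against the summaries of the parts and the guess for the whole. This gives three rules, each with conclusion $(g,s)$.

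\begin{description}
\item[Empty rule.]
There is no premise, $g$ is arbitrary, and $s(q)=\emptyset$ for all $q$.

\item[Concatenation rule.]
The premises are $(g_1,s_1)$ and $(g_2,s_2)$. Let $y_1,y_2$ be the least solution of
\begin{align*}
y_1(q)&=s_1(q)\cup\textstyle\bigcup\{y_2(p):(\Rt,p)\in s_1(q)\},\\
y_2(q)&=s_2(q)\cup\textstyle\bigcup\{y_1(p):(\Lf,p)\in s_2(q)\}.
\end{align*}
We require that $s(q)=y_1(q)\cup y_2(q)$, that
$$
g_1(\Rt,p)=g(\Rt,p)\cup g[y_2(p)],\qquad g_2(\Lf,p)=g(\Lf,p)\cup g[y_1(p)],
$$
and that $g_1$ and $g_2$ coincide with $g$ on their remaining exits.

\item[Root rule.]
The premise is $(g_1,s_1)$, and the parameters are a type $\tau$ and a value $e$. We require that $s$ is the least map such that $e\in s(q)$ for all final $q$, and for each transition $q\xrightarrow{\ell}p$:
\begin{itemize}
\item if $\ell=[\psi]$ and $\psi\in\tau$, then $s(q)\supseteq s(p)$;
\item if $\ell\in\{\Lf,\Rt\}$, then $s(q)\supseteq s(p)\cup\{(\ell,p)\}$;
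\item if $\ell=\up$, then $(\up,p)\in s(q)$;
\item if $\ell=\dn$, then $s(q)\supseteq s_1(p)\cap\fD$, and $s(q)\supseteq s(p')$ for all $(\up,p')\in s_1(p)$.
\end{itemize}
We also require that $g_1(\up,p)=g[s(p)]$, that $g_1$ is empty on the other exits, and that $\tau$ agrees with the view $q\mapsto g[s(q)]$.
\end{description}
An {\em instance} is a choice of premises, conclusion and parameters that meets the requirements of a rule. An instance of the root rule is {\em accepting} if $g=\emptyset$ and $\varphi\in\tau$.

\begin{lemma}
\label{l: split}
Let $F$ be $F_1F_2$, or the tree with root $(\tau,e)$ above the forest $F_1$. Let $g$ be a guess and $s_i$ the summary of $F_i$. Define $s$ and $g_i$ by the equations of the corresponding rule. Then $s$ is the summary of $F$, and each node of $F_i$ has the same view in $(F_i,g_i)$ as in $(F,g)$.
\end{lemma}
\begin{proof}
In $F_1F_2$ a walk passes from $F_1$ to $F_2$ only by a $\Rt$-step between roots, and such a step can lead from any root of $F_1$ to any root of $F_2$. The same holds for $\Lf$ in the other direction. By induction on the number of these steps, $y_i(q)$ is the union of the sets $W_F(r,q)$ over the roots $r$ of $F_i$. Cutting a walk at the first such step gives, for $v$ in $F_1$,
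$$
W_F(v,q)=W_{F_1}(v,q)\cup\textstyle\bigcup\{y_2(p):(\Rt,p)\in W_{F_1}(v,q)\}.
$$
Hence $g[W_F(v,q)]=g_1[W_{F_1}(v,q)]$. The case of $F_2$ is symmetric.

If $F$ is a tree with root $r$, we cut a walk at its visits to $r$. This gives $W_F(r,q)=s(q)$ and, for $v$ in $F_1$,
$$
W_F(v,q)=(W_{F_1}(v,q)\cap\fD)\cup\textstyle\bigcup\{s(p):(\up,p)\in W_{F_1}(v,q)\}.
$$
Again $g[W_F(v,q)]=g_1[W_{F_1}(v,q)]$.
\end{proof}

Every nonempty forest is a single tree or a concatenation of two smaller forests. So Lemma~\ref{l: split} has the following consequence.

\begin{corollary}
\label{c: rules}
The realizable interfaces form the least set closed under the three rules. The formula $\varphi$ is satisfiable if and only if some accepting instance has a realizable premise.
\end{corollary}

Let $I=(g,s)$ be an interface. Its {\em control} is the map $q\mapsto s(q)\cap X$. The {\em profile} of $d\in\fD$ in $I$ is
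$$
\{x\in X:d\in g(x)\}\cup\{q\in Q:d\in s(q)\}.
$$
For a nonempty profile $\pi$, the values with profile $\pi$ form a {\em class}, whose size we denote by $\#_I(\pi)$. The sum of these numbers is $|I|$. The control and the numbers $\#_I(\pi)$ determine $I$ up to a permutation of $\fD$, and permutations preserve realizability. To add a {\em twin} of $d$ is to put a fresh value into exactly the sets that contain $d$.

\begin{lemma}
\label{l: local}
In an instance with conclusion $I$, delete some values from all sets, or add twins of some values. The result is again an instance, provided that in the case of the root rule the value $e$ is neither deleted nor twinned and all numbers $\min(2,\#_I(\pi))$ are unchanged.
\end{lemma}
\begin{proof}
Once the controls and $\tau$ are fixed, the equations constrain each value separately. The constraint depends only on the profiles of the value and on whether it is $e$, and it is met by a value other than $e$ that occurs nowhere. So the equations are preserved. Each set $g[s(q)]$ is a union of classes of $I$, selected by the control. The truth of a comparison between two such unions depends only on the numbers $\min(2,\#_I(\pi))$.
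\end{proof}

\subsection{Duplicating a data value}

For a pair $(F,g)$, a root $r_j$ and an exit $x$, define $T_j(x)$ by
\begin{align*}
T_j(\up,p)&=g(\up,p),\\
T_j(\Rt,p)&=g(\Rt,p)\cup\textstyle\bigcup_{i\geq j}V(r_i,p),\\
T_j(\Lf,p)&=g(\Lf,p)\cup\textstyle\bigcup_{i\leq j}V(r_i,p).
\end{align*}
A value $d$ is {\em rigid} in $(F,g)$ if $T_j(x)=\{d\}$ for some $j$ and $x$. For a fixed $x$ the sets $T_j(x)$ form a chain under inclusion, and a chain contains at most one singleton. Thus {\em there are at most $n$ rigid values}.

\begin{lemma}
\label{l: clone}
Let $(F,g)$ be consistent, where $F=t_1\cdots t_m$, and let $d$ be a value that is not rigid. Let $d'\neq d$ occur neither in $F$ nor in $g$, and let $\rho$ exchange $d$ and $d'$. Put
$$
F'=t_1\,\rho(t_1)\cdots t_m\,\rho(t_m),\qquad g'(x)=g(x)\cup\rho(g(x)).
$$
Then $(F',g')$ is consistent, its interface is that of $(F,g)$ with a twin $d'$ of $d$, and all its rigid values are rigid in $(F,g)$.
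\end{lemma}
\begin{proof}
For a node $v$ of $t_j$, let $v'$ be its copy in $\rho(t_j)$. Let $V'$ denote the views in $(F',g')$. Let $h$ send $d'$ to $d$ and fix all other values.

Every walk in $F$ is a walk in $F'$, both on the original nodes and on the copies. Conversely, identifying each $v'$ with $v$ projects every walk in $F'$ to a walk in $F$. Here we use that $\Lf$ and $\Rt$ are reflexive, since a step between $r_j$ and $r_j'$ becomes a step from $r_j$ to itself. It follows that
\begin{equation}
\label{eq: clone}
\begin{gathered}
V(v,q)\subseteq V'(v,q),\qquad \rho(V(v,q))\subseteq V'(v',q),\\
h(V'(v,q))=h(V'(v',q))=V(v,q).
\end{gathered}
\end{equation}
For the same reason, if $s$ is the summary of $F$, then that of $F'$ is $q\mapsto s(q)\cup\rho(s(q))$. So the interface is as claimed. Moreover, $h$ maps the set $T(x)$ at $r_j$ or $r_j'$ in $(F',g')$ onto $T_j(x)$. If the former is a singleton $\{c\}$, then $h(c)$ is rigid in $(F,g)$. Hence $h(c)\neq d$, and $c=h(c)$ is rigid in $(F,g)$.

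It remains to prove consistency. By~(\ref{eq: clone}), a comparison satisfied by $V(v,\cdot)$ is satisfied by $V'(v,\cdot)$ and $V'(v',\cdot)$, and for equality comparisons the converse holds too. Suppose that $\tst{\alpha\neq\beta}$ is satisfied by $V'(v,\cdot)$ but not by $V(v,\cdot)$, where $v$ is in $t_j$. Then $V(v,q_\alpha)$ and $V(v,q_\beta)$ are the same singleton, whose preimage under $h$ has two elements. So for some $q\in\{q_\alpha,q_\beta\}$,
$$
V(v,q)=\{d\}\qquad\text{and}\qquad d'\in V'(v,q).
$$
Consider a walk from $(v,q)$ that produces $d'$, at a node or through $g'$. As $d'$ does not occur in $t_j$, the walk reaches some $(r_j,p)$ inside $t_j$ and then uses a transition $p\xrightarrow{a}p'$, either as an exit or to move to another root. Projecting the remainder of the walk shows that $d\in T_j(a,p')$. The initial part of the walk shows that $T_j(a,p')\subseteq V(v,q)=\{d\}$. So $d$ is rigid, a contradiction.

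For $v'$ we get in the same way $V(v,q)=\{d\}$ and $d\in V'(v',q)$. The argument applies again, because $d$ does not occur in $\rho(t_j)$.
\end{proof}

For interfaces $I$ and $J$, write $I\preceq J$ if they have the same control and, for every nonempty profile $\pi$,
$$
\#_I(\pi)=\#_J(\pi)\qquad\text{or}\qquad n<\#_I(\pi)\leq\#_J(\pi).
$$

\begin{corollary}
\label{c: upward}
If $I$ is realizable and $I\preceq J$, then $J$ is realizable.
\end{corollary}
\begin{proof}
In any realization, a class with more than $n$ values contains a value that is not rigid. Lemma~\ref{l: clone} enlarges this class by one and changes nothing else in the interface. We repeat this and then apply a permutation.
\end{proof}

\subsection{The algorithm}
\label{ss: algorithm}

Let $N=(n+1)2^n+1$.

\begin{lemma}
\label{l: shrink}
Consider an instance with premises $J_i$ and conclusion $J$, and let $I_i\preceq J_i$ for each $i$. By deleting values we can obtain an instance with at most $N+\sum_i|I_i|$ values, whose premises $J_i'$ and conclusion $J'$ satisfy $I_i\preceq J_i'$ and $J'\preceq J$.
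\end{lemma}
\begin{proof}
For each nonempty $\pi$, keep $\#_{I_i}(\pi)$ of the values with profile $\pi$ in $J_i$, and keep $\min(n+1,\#_J(\pi))$ of the values with profile $\pi$ in $J$. In the root rule also keep $e$. Delete all other values. By Lemma~\ref{l: local} the result is an instance. We have
$$
\#_{I_i}(\pi)\leq\#_{J_i'}(\pi)\leq\#_{J_i}(\pi),\qquad
\min(n+1,\#_J(\pi))\leq\#_{J'}(\pi)\leq\#_J(\pi),
$$
which gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: decidable}]
We maintain a list of interfaces, initially empty. An interface $J$ is {\em covered} if $I\preceq J$ for some listed $I$. An instance is {\em available} if its premises are covered and it has at most $2M+N$ values, where $M$ is the largest $|I|$ in the list ($0$ for the empty list). Up to permutation there are finitely many available instances, and they can be enumerated.
\begin{enumerate}
\item While some available instance has a conclusion that is not covered, append this conclusion to the list.
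\item Answer ``satisfiable'' if and only if some available instance is accepting.
\end{enumerate}

Represent $I$ by the vector with coordinates $\#_I(\pi)$ and $\max(0,n+1-\#_I(\pi))$ for each $\pi$, and $b$ and $1-b$ for each bit $b$ of the control. Then $I\preceq J$ if and only if the vector of $I$ is coordinatewise at most that of $J$. So the list is a bad sequence, and the loop terminates.

By Corollaries~\ref{c: rules} and~\ref{c: upward}, all covered interfaces are realizable at all times. So a positive answer is correct.

Now consider the final list and any instance with covered premises. Lemma~\ref{l: shrink} yields an available instance with a $\preceq$-smaller or equal conclusion, and this conclusion is covered. Hence the covered interfaces are closed under the rules, and they include all realizable ones. If $\varphi$ is satisfiable, then some accepting instance has a covered premise. Lemma~\ref{l: shrink} turns it into an available instance, which is still accepting.
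\end{proof}

\section{Complexity of the decidable fragments}
\label{s: complexity}

\begin{theorem}
\label{t: ackermann}
Satisfiability of $\RXP(\dn,\up,\lf^*,\rt^*)$ is decidable in Ackermannian time, and it is not primitive recursive.
\end{theorem}
\begin{proof}
The vectors of Subsection~\ref{ss: algorithm} have dimension at most $2^{n+1}+2n^2$. By induction, the coordinates of the $j$-th listed vector are at most $3^jN$. Theorem~\ref{t: length} bounds the length of the list, and the running time is elementary in this length and the size of the input. The lower bound is Theorem~\ref{t: known}(2).
\end{proof}

Without the upward axis the complexity is much lower.

\begin{theorem}
\label{t: expspace}
Satisfiability of $\RXP(\dn,\lf^*,\rt^*)$ is \textup{\textsc{ExpSpace}}-complete. So is satisfiability of $\XP(A)$ whenever $\{\lf^*,\rt^*\}\subseteq A\subseteq\{\dn,\dn^+,\dn^*,\lf^*,\rt^*\}$.
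\end{theorem}

The lower bound is Theorem~\ref{t: known}(3). For the upper bound we keep the notation of Section~\ref{s: decidability} and assume that $\up$ does not occur in $\varphi$. We first show that a node needs to know only polynomially many values from below, in the spirit of~\cite{Fig12b}. We then treat one sequence of siblings at a time.

\subsection{Cores and rows}

The {\em values} of a view are the elements of its sets. For $C\subseteq\fD$, let $u|C$ be the view $q\mapsto u(q)\cap C$. We call $u|C$ a {\em core} of $u$ if for all $p,q\in Q$, possibly equal, the set $u(p)\cap u(q)$ is contained in $C$ or has at least two elements in $C$.

\begin{lemma}
\label{l: core}
\leavevmode
\begin{enumerate}
\item For every view $u$ there is a set $C$ with $|C|\leq2n^2$ such that $u|C'$ is a core of $u$ for all $C'\supseteq C$.
\item A core of a core of $u$ is a core of $u$.
\item If $u_0$ is a core of $u$ and $u_0(q)\subseteq u_1(q)\subseteq u(q)$ for all $q$, then $u_1$ and $u$ satisfy the same comparisons.
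\end{enumerate}
\end{lemma}
\begin{proof}
The definition says that restriction to $C$ preserves all the numbers $\min(2,|u(p)\cap u(q)|)$. This gives (1) and (2). For (3), comparisons are monotone, so it suffices to show that $u_0$ satisfies those that $u$ satisfies. For equalities this is immediate. For an inequality, both sides remain nonempty, and either one of them still has two elements or both are unchanged.
\end{proof}

A forest $F$ is {\em closed} if $(F,\emptyset)$ is consistent. The {\em view of $F$} is $q\mapsto s(q)\cap\fD$, where $s$ is its summary.

A {\em row} is a finite sequence of triples $(\tau_j,e_j,u_j)$, each consisting of a type, a value and a view. We treat it as a forest of single nodes $r_j$, with one change. If a walk reaches $(r_j,p)$ and $p\xrightarrow{\dn}p'$, then all values in $u_j(p')$ are outcomes. All notions defined for forests now apply to rows. Lemma~\ref{l: clone} and the concatenation case of Lemma~\ref{l: split} hold for rows with the same proofs, where $\rho$ acts on both $e_j$ and $u_j$. The summary of a single triple is given by the root rule with $s_1=u_j$.

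The {\em row of a forest} $F$ lists, for each root, its type, its value and the view of the forest below it. No walk moves up, so the roots have the same outcomes in $F$ and in its row. Thus $F$ is closed if and only if its row and the forests below its roots are closed.

Call a view {\em small} if it has at most $k=4n^2+1$ values. A row is {\em over} a set of views if all its $u_j$ belong to this set. Let $\cG$ be the least set that contains every small core of the view of every closed row over $\cG$. The empty row is allowed here. Note that $\cG$ is closed under permutations of $\fD$.

\begin{lemma}
\label{l: good}
The set $\cG$ consists exactly of the small cores of views of closed forests. The formula $\varphi$ is satisfiable if and only if some single triple $(\tau,e,u)$ with $\varphi\in\tau$ and $u\in\cG$ is a closed row.
\end{lemma}
\begin{proof}
{\em From rows to forests.}
Take a closed row in which each $u_j$ is a core of the view $u_j'$ of a closed forest $F_j$. Call a value {\em new} if for some $j$ it is a value of $u_j'$ but not of $u_j$. After permuting values in each $F_j$, we may assume that no new value occurs in the row or in two different views $u_j'$. Let $F$ be the forest with roots $(\tau_j,e_j)$ above the forests $F_j$.

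In the row, each set $V(r_j,q)$ and each set of the view of the row is a union of sets $\{e_i\}$ and $u_i(p)$. In $F$ it becomes the same union with $u_i'(p)$ in place of $u_i(p)$, which adds only new values. Suppose that a new value lies in two of the enlarged unions. Then it lies in $u_i'(p)\cap u_i'(p')$ for a single $i$, where $u_i(p)$ is part of the first old union and $u_i(p')$ of the second. As $u_i$ is a core of $u_i'$, the two old unions have at least two common values.

So the old view at each root is a core of the new one, and $F$ is closed by Lemma~\ref{l: core}(3). Likewise, the view of the row is a core of the view of $F$. By Lemma~\ref{l: core}(2) and induction, every member of $\cG$ is a small core of the view of a closed forest. Applied to a single triple, the construction also gives the ``if'' part of the second statement.

{\em From forests to rows.}
We use induction on height. Let $F$ be closed, with row $(\tau_j,e_j,u_j)_j$. By Lemma~\ref{l: core}(1), choose $C_j$ with $|C_j|\leq4n^2$ such that all its supersets define cores of both $u_j$ and $V(r_j,\cdot)$. Replace the $j$-th triple by the block of all triples
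$$
\bigl(\tau_j,\ e_j,\ u_j|(C_j\cup\{d\})\bigr),\qquad\text{where $d$ is $e_j$ or a value of $u_j$.}
$$
By the induction hypothesis the new row is over $\cG$. Let $V'$ denote its views, and let $r$ be in block $j$. Collapsing the blocks projects walks to the old row, so $V'(r,q)\subseteq V(r_j,q)$.

Conversely, let $c\in V(r_j,q)\cap C_j$. Select $r$ from block $j$, and from every other block $i$ select a triple that retains $c$ if $c$ is a value of $u_i$. A walk that produces $c$ in the old row can be repeated on the selected triples, so $c\in V'(r,q)$. By Lemma~\ref{l: core}(3) the new row is closed. If we also select the triple of block $j$ according to $c$, the argument works for every $c\in V(r_j,q)$. So the new row has the same view as $F$, and all small cores of this view are in $\cG$.

Finally, if $F$ is a single tree, the same argument shows that the single triple $(\tau_1,e_1,u_1|C_1)$ is closed. This gives the ``only if'' part.
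\end{proof}

\subsection{Searching for a row}

\begin{lemma}
\label{l: row}
Let $\cH$ be a set of small views that is closed under permutations and given by representatives, and let $u$ be a small view. It can be decided in space exponential in the size of $\varphi$ and $\Sigma$ whether $u$ is a core of the view of some closed row over $\cH$.
\end{lemma}
\begin{proof}
Fix a set $Z$ of $k+n$ values that includes the values of $u$. If a suitable row exists, then after a permutation that fixes the values of $u$, all its rigid values are in $Z$.

The {\em sketch} of an interface consists of its control, the profile of each value in $Z$, and the set of nonempty profiles of values outside $Z$. It has exponential size. It determines whether the guess is empty and whether $u$ is a core of the view. Call a sketch {\em feasible} if it comes from a consistent pair $(F,g)$, where $F$ is a row over $\cH$ and all rigid values are in $Z$.

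Note that in the concatenation case of Lemma~\ref{l: split}, each root has the same sets $T_j(x)$ in $(F_i,g_i)$ as in $(F,g)$. So a value is rigid in the whole if and only if it is rigid in one of the parts.

\begin{claim}
\label{cl: sketch}
If both premises of an instance of the concatenation rule have feasible sketches, then so does its conclusion.
\end{claim}

Let $J_1,J_2$ be the premises, and let $(F_i,g_i)$ witness that the sketch of $J_i$ is feasible. In the instance, add twins of the values outside $Z$, until each class of $J_i$ has at least as many values outside $Z$ as the corresponding class of the witness. By Lemma~\ref{l: local} we still have an instance, and no sketch has changed. Next apply Lemma~\ref{l: clone} to values outside $Z$ in the witnesses, until these numbers are equal. This is possible because the rigid values stay in $Z$. In both steps the fresh values are taken outside $Z$.

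After a permutation that fixes $Z$ pointwise, the $i$-th witness has interface exactly $J_i$, and its row is still over $\cH$. By Lemma~\ref{l: split}, the concatenation of the two rows witnesses the sketch of the conclusion. This proves the claim.

The algorithm is nondeterministic and stores one sketch. It starts with the sketch of the empty row under an arbitrary guess. In each step it chooses
\begin{itemize}
\item a single triple over $\cH$ with a guess, such that the pair is consistent and its rigid values are in $Z$; and
\item an instance of the concatenation rule whose first premise has the stored sketch and whose second premise has the sketch of this pair.
\end{itemize}
It then stores the sketch of the conclusion. It accepts when the stored sketch has an empty guess and a view of which $u$ is a core. By Claim~\ref{cl: sketch} all stored sketches are feasible. Conversely, every feasible sketch can be reached, since Lemma~\ref{l: split} lets us split off the last triple of a witness repeatedly.

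Both choices can be made with exponentially many values. In the instance, keep $Z$ and one value outside $Z$ for each triple of profiles that occurs. For the single triple, keep $Z$, the at most $k+1$ values of the triple, and two values outside $Z$ from each class (all of them if there are fewer). By Lemma~\ref{l: local}, deleting the other values preserves the instance and the consistency of the triple, and it clearly preserves the sketches. It also preserves the rigid values of the triple, because $T_1(a,p)=g(a,p)\cup g[s(p)]$ is a union of classes.

So the algorithm runs in exponential space, and Savitch's theorem makes it deterministic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: expspace}]
Up to permutation there are at most $2^{nk}$ small views. We compute $\cG$ by starting from the empty set and adding views according to Lemma~\ref{l: row} until nothing changes. We then check the condition of Lemma~\ref{l: good} by trying all triples up to permutation. All of this takes exponential space.
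\end{proof}

\section{Classification of the sets of axes}
\label{s: classification}

The sets of axes not yet treated reduce to forward XPath. Call a formula of $\RXP(\dn,\rt,\lf)$ {\em left-bounded} if no starred path in it contains $\lf$ outside its tests. The next lemma is proved in Appendix~\ref{app: left}.

\begin{lemma}
\label{l: left}
Satisfiability of left-bounded formulas is decidable.
\end{lemma}

\begin{theorem}
\label{t: classification}
Let $A$ be any set of the twelve axes. Satisfiability of $\XP(A)$ is undecidable if and only if $A$ contains a strict sibling axis and satisfies (a) or (b) of Theorem~\ref{t: undecidable}.
\end{theorem}
\begin{proof}
By Theorem~\ref{t: undecidable} and Corollary~\ref{c: decidable}, it remains to prove decidability when both (a) and (b) fail. By symmetry we may assume that $A$ contains neither $\lf^+$ nor $\lf^*$. If $A$ has no upward axis, we write the closures with stars. Every formula is then left-bounded, and Lemma~\ref{l: left} applies.

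Otherwise $A$ has no downward axis. Let $v_0$ be a node, with parent $v_1$, grandparent $v_2$, and so on up to the root $v_h$. A formula evaluated at $v_0$ sees only the nodes $v_i$ and their siblings. List them as a data word $B_0\#B_1\#\cdots\#B_h$, where $\#$ is a new label and $B_i$ is the sequence of siblings that contains $v_i$, with $v_i$ marked. The words that arise are exactly those in which every block has one marked position and the last block has length one. This is a regular condition on the labels.

In the formula, let each label stand for both its marked and its unmarked version. Replace $\rt$ by $\rt[\neg\#]$, replace $\lf$ by $\lf[\neg\#]$, and replace $\up$ by
$$
(\rt[\neg\#])^*\,\rt[\#]\,(\rt[\neg\#])^*\,[\textsf{marked}].
$$
The closures of $\rt$ and $\up$ are obtained with stars. The new formula holds at the first marked position of the word if and only if the old one holds at $v_0$.

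Now regard the word as the sequence of children of a node. A path that starts with $\dn[\neg\tst{\lf}]$, moves to the right and ends with $[\neg\tst{\rt}]$ can check the regular condition and test the new formula at the first marked position. The resulting formula is left-bounded, so Lemma~\ref{l: left} applies again.
\end{proof}

\section{Concluding remark}
\label{s: conclusion}

Up to left-right symmetry, there are exactly three maximal sets of axes for which XPath with data comparisons is decidable.
\begin{enumerate}
\item All upward and downward axes, together with $\lf^*$ and $\rt^*$.
\item All downward axes, together with $\rt$, $\rt^+$, $\rt^*$ and $\lf$.
\item All upward axes, together with $\rt$, $\rt^+$, $\rt^*$ and $\lf$.
\end{enumerate}
The last two reduce to forward XPath. The first rests on the fact that a forest has only boundedly many rigid values.

Our results concern finite trees without a schema. A schema can forbid the duplication in Lemma~\ref{l: clone}, and it would be useful to know for which classes of schemas Theorems~\ref{t: decidable} and~\ref{t: expspace} remain true.

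\appendix

\section{Proof of Lemma~\ref{l: frame}}
\label{app: frame}

In every case $\chi$ contains the conjuncts
$$
L_0\ \wedge\ \tst{\sD[L_1]}\ \wedge\ \neg\tst{\sD[\neg L_1]\,\sS[L_1]}.
$$
By the last one, the $L_1$-children of $r$ form an initial segment of its children. All conditions added below are true in standard trees.

If $\sU=\up$ and $\sD=\dn$, nothing more is needed.

If $\sU=\up^*$ and $\sD=\dn$, we add $\neg\tst{\up^*\dn[L_0]}$. Then $r$ is the root, and the claims follow.

If $\sU=\up$ and $\sD=\dn^*$, we add $\neg\tst{\dn^*[L_0]\up}$ and, for $i=1,2$, the formula $\neg\tst{\dn^*[L_i\wedge\neg\tst{\up[L_{i-1}]}]}$. Then $r$ is the root and the only $L_0$-node, and the parent of every $L_i$-node is an $L_{i-1}$-node. The claims follow.

Finally, let $\sU=\up^*$ and $\sD=\dn^*$. The path $\up^*\dn^*$ reaches all nodes, so we can impose conditions on all of them. Say that the labels in $\Sigma_i$ and the marker $\$_i$ have {\em level} $i$. We require the following.
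\begin{enumerate}
\item A node satisfies $\tst{\sS}$ if and only if it satisfies $L_1\vee L_2$, and $\sS$ leads only to nodes of the same level.
\item A node that is not a marker has no marker among its ancestors.
\item A node with label $\$_i$ satisfies $\tst{\up^*[L_l]}$ if and only if $l<i$.
\item All ancestors of an $L_0$-node are $L_0$-nodes.
\end{enumerate}
By~(1), siblings have the same level, $L_0$-nodes have no siblings, and for $i=1,2$ the last sibling of an $L_i$-node has label $\$_i$. By~(2) and~(3), the proper ancestors of such an $L_i$-node are not markers, and their levels are exactly $0,\ldots,i-1$. Together with~(4), this shows that its parent is an $L_{i-1}$-node. The $L_0$-nodes form a path that starts at the root. So the $L_1$-nodes are exactly the children of the lowest $L_0$-node, except for the last child, and every $L_2$-node is a child of one of them. The claims follow.\qed

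\section{Proof of Lemma~\ref{l: left}}
\label{app: left}

We reduce to Theorem~\ref{t: known}(1). Let $\varphi$ be left-bounded, and define $\Phi$, the types and the automata as in Subsection~\ref{ss: interfaces}. Let $k$ be the size of $\varphi$. Every word accepted by one of the automata has at most $k$ letters $\lf$.

A new label is a type together with a bit \textsf{first}. For $\psi\in\Phi$, let $\hat\psi$ be the disjunction of the new labels whose type contains $\psi$. At the node $r$ of evaluation we require $\textsf{first}\wedge\neg\tst{\rt}\wedge\tst{(\dn)^*[\hat\varphi]}$. The formula under construction then sees only the subtree of $r$, so we may regard $r$ as the root. At all nodes we require $\neg\tst{\rt[\textsf{first}]}$, and that $\tst{\dn}$ implies $\tst{\dn[\textsf{first}]}$. So \textsf{first} marks exactly the nodes without a left sibling.

We simulate a walk by one that stays up to $k$ siblings behind it. For $0\leq i\leq k$, being at $w$ in state $(q,i)$ stands for being at the $i$-th right sibling of $w$ in state $q$. A transition $q\xrightarrow{\ell}p$ gives the following transitions from $(q,i)$.
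\begin{itemize}
\item If $\ell=[\psi]$, read $[\tst{\rt^i[\hat\psi]}]$ and enter $(p,i)$.
\item If $\ell=\lf$ and $i\geq1$, read $\eps$ and enter $(p,i-1)$.
\item If $\ell=\rt$ and $i<k$, read $[\tst{\rt^{i+1}}]$ and enter $(p,i+1)$.
\item If $\ell=\rt$ and $i=k$, read $\rt[\tst{\rt^k}]$ and enter $(p,k)$.
\item If $\ell=\dn$, read $\rt^i\dn[\tst{\rt^j}]$ and enter $(p,j)$, for any $j\leq k$.
\end{itemize}
If $q$ is final, the simulation may finish from $(q,i)$ by reading $\rt^i$. Let $\alpha_i$ be a path of $\RXP(\dn,\rt)$ for this automaton with initial state $(q_\alpha,i)$.

Let $v$ be the $i$-th right sibling of $w$, and suppose that $i=k$ or $w$ is marked \textsf{first}. We claim that $\alpha_i$ reaches from $w$ exactly the nodes that $\alpha$ reaches from $v$, when tests are read from the types. Every simulating walk clearly describes a walk of $\alpha$. Conversely, given a walk of $\alpha$, we maintain the invariant that the simulating node is marked \textsf{first}, or the lag $i$ is at least the number of $\lf$-steps still to come. Under this invariant every $\lf$-step can be simulated. The first four kinds of transitions preserve it. At a $\dn$-step we let $j$ be the minimum of $k$ and the number of left siblings of the target.

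Finally, for each comparison $\psi=\tst{\alpha\sim\beta}$ in $\Phi$, where $\sim$ is $=$ or $\neq$, and each $i\leq k$, we require
$$
\tst{\rt^i[\hat\psi]}\quad\text{if and only if}\quad\tst{\alpha_i\sim\beta_i}
$$
at all nodes that satisfy $\tst{\rt^i}$ and, if $i<k$, also \textsf{first}. Every node is the $i$-th right sibling of such a node, for some $i$. By induction on subformulas, these conditions hold if and only if every type is the set of formulas true at its node. So the conjunction of all our conditions is satisfiable if and only if $\varphi$ is.\qed

\end{document}
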